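\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tJ}{\widetilde J_\eps}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Clusters and towers of boundary layers]{Clusters and towers of boundary layers near the higher critical exponents without reflection symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

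\begin{abstract}
We study the problem
\[
-\dv(a\nabla u)=a|u|^{\frac4{n-2}-\eps}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
in a bounded smooth domain of $\R^n$, $n\ge3$. Let $\zeta$ be a nondegenerate critical point of $a|_{\partial\Omega}$ at which $\nabla a$ points inwards. With no symmetry assumption, we construct sign changing solutions with any number of bubbles that collapse to $\zeta$ as $\eps\to0$, either at the same rate or in towers. If $\zeta$ is not a local minimum, the numbers of positive and of negative bubbles can be prescribed independently; in particular there are positive clusters of every size. This yields layered solutions of the Lane--Emden problem near the higher critical exponents, and answers questions of Ackermann, Clapp and Pistoia and of Kim and Pistoia.

\textsc{Key words:} Supercritical elliptic problem; boundary blow-up; clusters and towers of bubbles.

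\textsc{MSC2020:} 35J61, 35B33, 35B44.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal D\subset\R^N$ be a bounded smooth domain and $q>2$. We are interested in concentrating solutions of the Lane--Emden--Fowler problem
\begin{equation}\label{LE}
-\Delta v=|v|^{q-2}v\quad\text{in }\mathcal D,\qquad v=0\quad\text{on }\partial\mathcal D.
\end{equation}

For $q\ge2^*:=\frac{2N}{N-2}$ solvability depends on the domain. Starshaped domains carry no nontrivial solution \cite{Po}, while nontrivial $\mathbb Z_2$-homology gives a positive solution for $q=2^*$ \cite{BC}. As $q\nearrow2^*$ there are solutions that blow up at points, see for instance \cite{BLR,BMP,MP}.

For concentration on $k$-dimensional sets, $1\le k\le N-3$, the relevant exponent is $2^*_{N,k}:=\frac{2(N-k)}{N-k-2}$. It is the threshold for existence in the toroidal domains of Passaseo \cite{Pa}. For suitable values $q\nearrow2^*_{N,k}$, a single positive layer along a minimal submanifold of $\partial\mathcal D$ was obtained by del Pino, Musso and Pacard \cite{DMP} when $k=1$, and by Deng, Mahmoudi and Musso \cite{DMM} for higher $k$. Wei and Yan \cite{WY} found infinitely many positive solutions for $q=2^*_{N,k}$ in certain symmetric domains.

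We work in the setting of Ackermann, Clapp and Pistoia \cite{ACP}. Let $k=k_1+\dots+k_s$ with $k_i\ge1$, let $n:=N-k\ge3$, and let $\Omega$ be a bounded smooth domain whose closure lies in $(0,\infty)^s\times\R^{n-s}$. Put
\begin{equation}\label{D}
\mathcal D:=\{(y^1,\dots,y^s,z)\in\R^{k_1+1}\times\dots\times\R^{k_s+1}\times\R^{n-s}:(|y^1|,\dots,|y^s|,z)\in\Omega\}.
\end{equation}
For $q=2^*_{N,k}-\eps$ and functions of the form
\begin{equation}\label{lift}
v(y^1,\dots,y^s,z)=u(|y^1|,\dots,|y^s|,z),
\end{equation}
problem \eqref{LE} becomes
\begin{equation}\label{P}
-\dv(a\nabla u)=a|u|^{\frac4{n-2}-\eps}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
with $a(x)=x_1^{k_1}\cdots x_s^{k_s}$. We consider \eqref{P} for any bounded smooth $\Omega\subset\R^n$, $n\ge3$, and any positive $a\in C^2(\overline\Omega)$. Solutions will be built from the bubbles
\[
U_{\delta,\xi}(x):=\alpha_n\Bigl(\frac{\delta}{\delta^2+|x-\xi|^2}\Bigr)^{\frac{n-2}2},\qquad\alpha_n:=[n(n-2)]^{\frac{n-2}4}.
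\]
Let $\nu$ be the inner unit normal. Two hypotheses appear in \cite{ACP}.
\begin{enumerate}
\item[$(a1)$] $\zeta_1,\dots,\zeta_\kappa$ are distinct nondegenerate critical points of $a|_{\partial\Omega}$, and $\partial_\nu a(\zeta_j)>0$ for every $j$.
\item[$(a2)$] $\zeta$ is a critical point of $a|_{\partial\Omega}$ with $\partial_\nu a(\zeta)>0$, and $\Omega$ and $a$ are symmetric in $n-1$ mutually orthogonal hyperplanes containing the normal line at $\zeta$.
\end{enumerate}
Under $(a1)$ there are solutions with \emph{one} bubble, of either sign, at each $\zeta_j$ \cite[Theorem 1.3]{ACP}. Under $(a2)$ there is a solution with \emph{two} bubbles of opposite signs that collapse to $\zeta$ at the same rate \cite[Theorem 1.4]{ACP}. Kim and Pistoia \cite{KP} then built towers of bubbles of any height at $\zeta$, assuming $(a2)$ and $n\ge4$. They conjectured that nondegeneracy can replace the symmetry and that $n=3$ can be allowed. The same symmetry is still required in the recent biharmonic version \cite{AFR} of the two-bubble result. The following questions go back to \cite[Problems 1.5 and 1.6]{ACP}. We give them in the form of \cite[Problems 2 and 3]{CP}, where $\zeta$ is a point as in $(a1)$.

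\begin{problem}\label{q1}
Given $\ell\ge3$, is there a solution with $\ell$ bubbles of alternating signs that collapse to $\zeta$ at the same rate?
\end{problem}

\begin{problem}\label{q2}
Do the two-bubble solution and the towers exist without the symmetry assumption?
\end{problem}

We show that the answer to both is yes, in every dimension $n\ge3$.

\begin{theorem}\label{clusters}
Assume $(a1)$. For each $j$ fix integers $\ell_j^+,\ell_j^-\ge0$, not both zero. If $\zeta_j$ is a local minimum of $a|_{\partial\Omega}$, assume that $|\ell_j^+-\ell_j^-|\le1$. Then for all small $\eps>0$ problem \eqref{P} has a solution
\[
u_\eps=\sum_{i\in I}\sigma_iU_{\delta_{i,\eps},\xi_{i,\eps}}+o(1)\qquad\text{in }D^{1,2}(\Omega),
\]
where $\#I=\sum_j(\ell_j^++\ell_j^-)$ and exactly $\ell_j^\pm$ indices satisfy $\sigma_i=\pm1$ and $\xi_{i,\eps}\to\zeta_j$. Moreover,
\[
\eps^{-\frac{n-1}{n-2}}\delta_{i,\eps}\to d_i>0,\qquad\eps^{-1}\dist(\xi_{i,\eps},\partial\Omega)\to t_i>0,
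\]
and the centres are at least $c\eps$ apart for some $c>0$. If all $\ell_j^-$ vanish, then $u_\eps>0$.
\end{theorem}

The case $\ell_j^++\ell_j^-=1$ is \cite[Theorem 1.3]{ACP}. The choice $\ell_j^+=\lceil\ell/2\rceil$, $\ell_j^-=\lfloor\ell/2\rfloor$ is always allowed, and it gives a solution $\sum_{i=1}^\ell(-1)^{i+1}U_{\delta_{i,\eps},\xi_{i,\eps}}+o(1)$ as asked in Problem \ref{q1}. At saddle points and local maxima, even positive solutions can have any number of bubbles at one point.

\begin{theorem}\label{towers}
Let $\zeta$ be a point as in $(a1)$ and let $L,\ell\ge1$. Set $\sigma_j=(-1)^{j+1}$ if $\zeta$ is a local minimum of $a|_{\partial\Omega}$, and $\sigma_j=1$ otherwise. For all small $\eps>0$ problem \eqref{P} has a solution
\[
u_\eps=\sum_{j=1}^L\sigma_j\sum_{i=1}^\ell(-1)^{i+1}U_{\delta_{j,i,\eps},\xi_{j,i,\eps}}+o(1)\qquad\text{in }D^{1,2}(\Omega),
\]
with
\[
\eps^{-\frac{n-1+2(i-1)}{n-2}}\delta_{j,i,\eps}\to d_i>0,\qquad\xi_{j,i,\eps}\to\zeta,\qquad|\xi_{j,i+1,\eps}-\xi_{j,i,\eps}|=o(\delta_{j,i,\eps}).
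\]
The mutual distances of the $L$ towers are of order $\eps^{\frac{n+1}{n+2}}$.
\end{theorem}

For $L=1$ this is the statement conjectured in \cite{KP}. Both theorems are special cases of Theorem \ref{rows}, in which pairs and towers can be mixed. Through \eqref{lift} they immediately give the following result.

\begin{theorem}\label{super}
Let $\mathcal D$ be as in \eqref{D} and assume $(a1)$ for $a=x_1^{k_1}\cdots x_s^{k_s}$. For each configuration in Theorem \ref{clusters} or \ref{towers} and all small $\eps>0$, problem \eqref{LE} with $q=2^*_{N,k}-\eps$ has an $O(k_1+1)\times\dots\times O(k_s+1)$-invariant solution. It has the stated expansion in $D^{1,2}(\mathcal D)$, with each bubble replaced by its lift \eqref{lift}. Its layers collapse to the orbits $\mathbb S^{k_1}\times\dots\times\mathbb S^{k_s}\subset\partial\mathcal D$ over the points $\zeta_j$.
\end{theorem}

For example, let $s=1$. If $\Omega$ is a ball, we obtain any number of alternating layers at the inner equator of the solid torus $\mathcal D$. If $\Omega$ is a spherical shell, the point of the inner sphere where $x_1$ is largest carries any number of positive layers.

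Our clusters have two length scales. A \emph{block}, which is a pair of opposite bubbles or a tower, has size $O(\eps)$. Different blocks are spread \emph{along the boundary} at the larger distance $\eps^{\frac{n+1}{n+2}}$, where they interact as dipoles and this interaction balances the Hessian of $a|_{\partial\Omega}$. In contrast, the ansatz in \cite{ACP} places all bubbles on the normal line. We leave the following open.

\begin{problem}
Can $\ell\ge3$ bubbles with the same rate lie within distance $O(\eps)$ of each other on the normal line? Which pairs $(\ell^+,\ell^-)$ with $|\ell^+-\ell^-|\ge2$ occur at a local minimum?
\end{problem}

The proof is a Lyapunov--Schmidt reduction, and several ingredients come from earlier work. The limit energies of a pair and of a tower are, up to tangential variables and a change of coordinates, those of \cite{ACP} and \cite{KP}. We use weighted supremum norms as in \cite{DFM,WY}, and we compute the reduced equations by local Pohozaev identities, an idea taken from \cite{PWY}. Clusters held together by the Hessian of a coefficient are known for other equations, see \cite{DR,AB,BE}. Two points are specific to our problem. The first is to isolate the very small tangential force on a block. The second is to prove that an alternating chain of any length is nondegenerate modulo rotations. Lemma \ref{chain} does this. It is an analogue, for weights of alternating sign, of Conley's lemma on collinear central configurations, see \cite{Pac}.

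Section \ref{sec2} describes the reduction and proves the theorems. Appendix \ref{appA} contains estimates for the projected bubbles, Appendix \ref{appB} solves the auxiliary problem, Appendix \ref{appC} expands the gradient of the reduced energy, and Appendix \ref{appD} treats the limit functions.

\section{The variational setting}\label{sec2}

From now on $k,l$ are free indices, and
\[
m:=n-2,\quad p:=\tfrac{2n}{n-2},\quad f_\eps(s):=|s|^{p-2-\eps}s,\quad r:=\eps^{\frac{n+1}{n+2}},\quad U:=U_{1,0},
\]
\[
S:=\int_{\R^n}U^p,\qquad\gamma:=\int_{\R^n}U^{p-1}=m\alpha_n|\mathbb S^{n-1}|,\qquad b:=\alpha_n\gamma .
\]
Note that $\eps=o(r)$ and $(\eps/r)^{n+1}=r$. Solutions of \eqref{P} are the critical points in $H^1_0(\Omega)$ of
\[
J_\eps(u):=\int_\Omega aE(u),\qquad E(u):=\tfrac12|\nabla u|^2-\tfrac1{p-\eps}|u|^{p-\eps}.
\]

Near each $\zeta\in\{\zeta_1,\dots,\zeta_\kappa\}$ we use Euclidean coordinates with $\zeta=0$ and $\nu(\zeta)=e_n$. Locally $\Omega=\{x_n>\varphi(x')\}$, where $\varphi(0)=0$ and $\nabla\varphi(0)=0$. We set $\Theta(x',t):=(x',t+\varphi(x'))$ and identify $\R^{n-1}$ with $\partial\R^n_+$.

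A \emph{row} at $\zeta$ consists of blocks $k=1,\dots,L$ with distinct positions $y_k\in\R^{n-1}$. Block $k$ has a sign $\sigma\in\{\pm1\}$ and contains $\ell_k$ bubbles $\sigma_iU_{\delta_i,\xi_i}$. Its \emph{base} bubbles have
\begin{equation}\label{base}
\delta_i=\eps^{\frac{n-1}m}d_i,\qquad\xi_i=\Theta(ry_k+\eps x_i),\qquad d_i>0,\quad x_i\in\R^n_+ .
\end{equation}
There are two kinds of blocks.
\begin{itemize}
\item A \emph{pair} has two base bubbles, with $\sigma_1=-\sigma$, $\sigma_2=\sigma$, $x_1=(0,t_1)$ and $x_2=(z,t_2)$. Here $0<t_1<t_2$ and $z\in\R^{n-1}$.
\item A \emph{tower} of height $\ell\ge1$ has bubbles $i=1,\dots,\ell$ with $\sigma_i=(-1)^{i+1}\sigma$. The first is a base bubble with $x_1=(0,t_1)$. The others, called \emph{upper} bubbles, have
\begin{equation}\label{upper}
\delta_i=\eps^{\frac2m}d_i\delta_{i-1},\quad\xi_i=\xi_{i-1}+\delta_{i-1}z_i,\qquad d_i>0,\ z_i\in\R^n,\ |z_i|<\tfrac12 .
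\end{equation}
\end{itemize}
A single bubble is a tower of height one. We write $\omega_k$ for the collection of the parameters $d,t,z$ of block $k$. Let $\mathcal H$ be the Hessian of $a|_{\partial\Omega}$ at $\zeta$. The row is \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[$(r1)$] $\mathcal H$ has a negative eigenvalue and all blocks have the same sign.
\item[$(r2)$] $\mathcal H$ has a positive eigenvalue, the blocks are all pairs or all towers of one height, and their signs alternate with $k$.
\end{enumerate}

\begin{theorem}\label{rows}
Assume $(a1)$ and prescribe the kinds and signs of the blocks of an admissible row at each $\zeta_j$. For all small $\eps>0$ problem \eqref{P} has a solution $u_\eps=\sum_i\sigma_iU_{\delta_i,\xi_i}+o(1)$ in $D^{1,2}(\Omega)$, with $\delta_i,\xi_i$ as in \eqref{base} and \eqref{upper}. As $\eps\to0$, each $\omega_k$ tends to the point $\omega_k^*$ of Proposition \ref{pPsi}, and the positions $y_k$ in each row stay bounded and uniformly separated. If all $\sigma_i=1$, then $u_\eps>0$.
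\end{theorem}

Let $I$ be the set of all bubbles, and $\Lambda$ the open set of all parameters $(\omega,y)$. All estimates below are uniform on compact subsets of $\Lambda$. To prove this it suffices to argue along sequences $\eps\to0$ on which the parameters converge, and we do so without further mention.

Let $\cG g$ be the solution of $-\dv(a\nabla v)=ag$ in $\Omega$, $v=0$ on $\partial\Omega$. Define
\[
U_i:=U_{\delta_i,\xi_i},\qquad V_i:=\cG(U_i^{p-1}),\qquad V:=\sum_{i\in I}\sigma_iV_i,
\]
\[
w_i(x):=\frac{\eps\,U_i(x)}{\eps+|x-\xi_i|},\qquad w:=\sum_{i\in I}w_i,\qquad\|\phi\|_*:=\sup_\Omega\frac{|\phi|}w .
\]
The weight records that $V_i$ decays like a dipole beyond distance $\eps$.

Put $\psi^0:=\frac m2U+X\cdot\nabla U$ and $\psi^\alpha:=\partial_\alpha U$ for $1\le\alpha\le n$. These functions span the solutions in $D^{1,2}(\R^n)$ of $-\Delta\psi=f_0'(U)\psi$, see \cite{BiE}. Fix a smooth radial $\chi\ge0$, $\chi\not\equiv0$, supported in $\{1<|X|<2\}$, and let
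\[
Z^\alpha:=\chi\psi^\alpha,\qquad Z_i^\alpha(x):=\delta_i^{-\frac{n+2}2}Z^\alpha\Bigl(\frac{x-\xi_i}{\delta_i}\Bigr).
\]
The matrix $(\int Z^\alpha\psi^{\alpha'})$ is diagonal and invertible. We first look for a function $u$ vanishing on $\partial\Omega$ and numbers $c=(c_i^\alpha)$ such that
\begin{equation}\label{aux}
-\dv(a\nabla u)-af_\eps(u)=R:=\sum_{i,\alpha}c_i^\alpha Z_i^\alpha,\qquad\int_\Omega Z_i^\alpha u=\sigma_i\int_{\R^n}Z^\alpha U\quad\forall i,\alpha .
\end{equation}
It is important that the right-hand sides of the constraints do not depend on the parameters.

\begin{proposition}\label{pred}
On each relatively compact open subset of $\Lambda$ and for small $\eps$, problem \eqref{aux} has a solution $(u,c)$ that is $C^1$ in $(\omega,y)$ and satisfies $\|u-V\|_*+|c|=o(1)$. It is the only solution for which $\|u-V\|_*+|c|$ is below a small constant independent of $\eps$.
\end{proposition}

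\begin{proof}
See Appendix \ref{appB}.
\end{proof}

The reduced energy is $\tJ(\omega,y):=J_\eps(u)$.

\begin{proposition}\label{pcrit}
We have $u=\sum_i\sigma_iU_i+o(1)$ in $D^{1,2}(\Omega)$. If $\eps$ is small and $(\omega,y)$ is a critical point of $\tJ$, then $u$ solves \eqref{P}.
\end{proposition}

\begin{proof}
See Appendix \ref{appC}.
\end{proof}

We now introduce the limit functions for a row at $\zeta$. Let
\[
\beta:=\frac{S\,\partial_\nu a(\zeta)}{nb\,a(\zeta)}>0,\qquad A:=\frac{S\,\mathcal H}{nb\,a(\zeta)},\qquad c_0:=\frac{m^2S}{4nb},
\]
and $G(X,Y):=|X-Y|^{-m}-|X-\bar Y|^{-m}$, where the bar is the reflection in $\partial\R^n_+$. For a pair set
\[
\Psi_k:=\sum_{i=1}^2\Bigl[\beta t_i+\frac12\Bigl(\frac{d_i}{2t_i}\Bigr)^m-c_0\log d_i\Bigr]+(d_1d_2)^{\frac m2}G(x_1,x_2),
\]
and for a tower of height $\ell$ set
\[
\Psi_k:=\ell\beta t_1+\frac12\Bigl(\frac{d_1}{2t_1}\Bigr)^m+\sum_{i=2}^\ell\Bigl(\frac{d_i}{1+|z_i|^2}\Bigr)^{\frac m2}-c_0\sum_{i=1}^\ell(\ell-i+1)\log d_i .
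\]
Put $q_i:=\sigma_id_i^{m/2}$. The \emph{dipole moment} of block $k$ is $D_k(\omega_k):=\sum q_it_i$, summed over its base bubbles. Finally, let
\[
\Phi(y;D):=\frac12\sum_{k=1}^L\ell_k\langle Ay_k,y_k\rangle-2m\sum_{k<l}\frac{D_kD_l}{|y_k-y_l|^n}.
\]

\begin{proposition}\label{pexp}
For each block $k$ of the row at $\zeta$,
\begin{align}
\nabla_{\omega_k}\tJ&=b\,a(\zeta)\,\eps\,\bigl[\nabla\Psi_k(\omega_k)+o(1)\bigr],\label{inner}\\
\nabla_{y_k}\tJ&=b\,a(\zeta)\,r^2\bigl[\nabla_{y_k}\Phi(y;D(\omega))+o(1)\bigr].\label{outer}
\end{align}
\end{proposition}

\begin{proof}
See Appendix \ref{appC}.
\end{proof}

We use the homological Conley index with coefficients in $\mathbb Z_2$, see \cite{Co,MM}. A compact set $\cN$ is \emph{isolating} for a smooth vector field if no full orbit contained in $\cN$ meets $\partial\cN$. This property persists under $C^0$-small perturbations of the field. The index has the following properties.
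\begin{itemize}
\item It is zero if $\cN$ contains no full orbit.
\item It is constant along homotopies for which $\cN$ stays isolating.
\item The index of a product is the tensor product of the indices.
\item For an isolating block it is the homology of $\cN$ relative to the exit set.
\item For a gradient field near a nondegenerate compact critical manifold it is, on each component, the homology of that component up to a shift.
\end{itemize}

\begin{proposition}\label{pPsi}
$\Psi_k$ has a nondegenerate critical point $\omega_k^*$ at which all variables $z$ vanish. The moment $D_k^*:=D_k(\omega_k^*)$ is nonzero and has the sign of the block.
\end{proposition}

\begin{proposition}\label{pPhi}
For an admissible row, $\nabla\Phi(\,\cdot\,;D^*)$ has an isolating set $\cN_\zeta\subset\{y:y_k\ne y_l\text{ for }k\neq l\}$ with nonzero index.
\end{proposition}

Both propositions are proved in Appendix \ref{appD}.

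\begin{proof}[Proof of Theorem \ref{rows}]
Let $\Psi$ be the sum of the $\Psi_k$ over all blocks, and let $\Phi$ now be summed over all rows. Take a closed ball $B$ centred at $\omega^*$ that contains no other critical point of $\Psi$, and set $\cN:=B\times\prod_j\cN_{\zeta_j}$. For $s\in[0,1]$ consider
\[
F^s(\omega,y):=\bigl(\nabla\Psi(\omega),\ \nabla_y\Phi(y;(1-s)D^*+sD(\omega))\bigr).
\]
On a full orbit in $\cN$ we have $\omega\equiv\omega^*$, so these orbits do not depend on $s$. Hence $\cN$ is isolating for all $s$. The field $F^0$ is a product, so its index is nonzero by Propositions \ref{pPsi} and \ref{pPhi}. The same is then true of $F^1$. Consequently every smooth field uniformly close to $F^1$ has a full orbit in $\cN$.

Let $F_\eps$ be the continuous field obtained from $\nabla\tJ$ by dividing each component by the positive factor $ba(\zeta)\eps$ or $ba(\zeta)r^2$ of Proposition \ref{pexp}. Then $F_\eps\to F^1$ uniformly on $\cN$. Suppose that $\eps$ is small and $\tJ$ has no critical point in $\cN$. Then $\nabla\tJ\cdot F_\eps$ has a positive minimum on $\cN$, and this remains true for a close smooth approximation of $F_\eps$. Along a full orbit in $\cN$ of that approximation $\tJ$ is unbounded, which is impossible.

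So $\tJ$ has a critical point in $\cN$, and Proposition \ref{pcrit} gives the solution. Since $B$ is arbitrarily small, we can arrange that $\omega\to\omega^*$.

If all $\sigma_i=1$, then $V\ge0$, and so $\|u^-\|_*\to0$. As $w$ is bounded in $L^p$, testing \eqref{P} with $u^-$ and using \eqref{feps} below gives
\[
\int_\Omega a|\nabla u^-|^2\le o(1)\int_\Omega w^{p-2}(u^-)^2\le o(1)\int_\Omega|\nabla u^-|^2 .
\]
Thus $u^-=0$, and $u>0$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clusters}]
If $\zeta_j$ is not a local minimum, then $\mathcal H$ has a negative eigenvalue. Take $\min\{\ell_j^+,\ell_j^-\}$ pairs and $|\ell_j^+-\ell_j^-|$ single bubbles. Give all these blocks the sign $+1$ if $\ell_j^+\ge\ell_j^-$ and $-1$ otherwise. This row satisfies $(r1)$. If $\zeta_j$ is a local minimum, take $\ell_j^++\ell_j^-$ single bubbles with alternating signs, starting with the more frequent sign. This row satisfies $(r2)$. Now apply Theorem \ref{rows}.
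\end{proof}

\begin{proof}[Proof of Theorem \ref{towers}]
Apply Theorem \ref{rows} to a row of $L$ towers of height $\ell$ with signs $\sigma_1,\dots,\sigma_L$.
\end{proof}

\begin{remark}
For a single block, $(a2)$ can replace $(a1)$. Propositions \ref{pred}--\ref{pPsi} do not use the invertibility of $\mathcal H$. By uniqueness in Proposition \ref{pred}, $\tJ$ is invariant under the reflections, so it suffices to find a critical point of its restriction to the set where $y$ and the tangential components of the $z$'s vanish. The restriction of $\Psi_1$ still has the nondegenerate critical point $\omega_1^*$, so \eqref{inner} and the Brouwer degree provide one. This recovers \cite[Theorem 1.4]{ACP} and extends the theorem of \cite{KP} to $n=3$.
\end{remark}

\begin{remark}
The obstacle described in \cite[Remark 2.6]{ACP} is the need for a finer expansion of the energy. We never expand $\tJ$ itself. When a block is translated rigidly its internal forces cancel exactly, and \eqref{outer} requires only the leading term of $u$ at distance $r$ from the block.
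\end{remark}

\appendix

\section{Estimates of the projected bubbles}\label{appA}

The Dirichlet Green function of $-\dv(a\nabla\cdot)$ satisfies
\begin{equation}\label{GW}
0\le G_a(x,y)\le C\min\bigl\{|x-y|^{2-n},\ \dist(y,\partial\Omega)\,|x-y|^{1-n}\bigr\},
\end{equation}
see \cite[Theorems 1.1 and 3.3]{GW}. Write $[v]_i(X):=\delta_i^{m/2}v(\xi_i+\delta_iX)$. Let $\R^n_i:=\R^n\setminus\{z_{i+1}\}$ if bubble $i$ is followed by a bubble $i+1$ in a tower, and $\R^n_i:=\R^n$ otherwise. By \eqref{base} and \eqref{upper},
\begin{equation}\label{frames}
[w_i]_i\to U,\qquad[U_j]_i\to0\quad(j\ne i),\qquad\text{locally uniformly in }\R^n_i .
\end{equation}

\begin{lemma}\label{A1}
We have $0\le V_i\le Cw_i$. If $|g|\le w^{p-1}$, then $\|\cG g\|_*\le C$. If in addition $\delta_i^2[g]_i\to0$ a.e.\ for every $i$, then $\|\cG g\|_*\to0$.
\end{lemma}

\begin{proof}
Let $0\le\vartheta\le1$ vanish outside $\Omega$, and put $\vartheta_i(Y):=\vartheta(\xi_i+\delta_iY)$. Fix $1<\mu<\frac n{n-1}$, with conjugate exponent $\mu'$, and set
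\[
\eta_i:=\Bigl(\int_{\R^n}\vartheta_i^{\mu'}(1+|Y|)^{-n-1}dY\Bigr)^{1/\mu'}\le C .
\]
For $0<s<n$ one has $\int|X-Y|^{-s}(1+|Y|)^{-n-1}dY\le C(1+|X|)^{-s}$, as is seen by splitting at $|X-Y|=\frac12(1+|X|)$. By H\"older's inequality,
\[
\int_{\R^n}\frac{\vartheta_i(Y)\,dY}{|X-Y|^s(1+|Y|)^{n+1}}\le\frac{C\eta_i}{(1+|X|)^s},\qquad s\in\{n-2,n-1\}.
\]
Now $U^{p-1}\le C(1+|Y|)^{-n-2}$ and $\dist(\xi_i+\delta_iY,\partial\Omega)\le C\eps(1+|Y|)$. Hence \eqref{GW} gives
\[
\cG(\vartheta U_i^{p-1})(x)\le C\eta_iU_i(x)\min\Bigl\{1,\frac\eps{|x-\xi_i|}\Bigr\}\le C\eta_iw_i(x).
\]
The choice $\vartheta=1_\Omega$ proves the first claim. For the others write $|g|=C\vartheta\sum_iU_i^{p-1}$. Under the last hypothesis $\vartheta_i\to0$ a.e., so $\eta_i\to0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{A2}
The following limits hold locally uniformly away from the poles. In the last two, $i$ is a base bubble of block $k$.
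\begin{enumerate}
\item[(i)] $[V_i]_i\to U$.
\item[(ii)] $\delta_i^{-m/2}\rho^mV_i(\xi_i+\rho X)\to\alpha_n|X|^{-m}$ if $\delta_i/\rho\to0$ and $\rho/\eps\to0$.
\item[(iii)] $\delta_i^{-m/2}\eps^mV_i(\xi_i+\eps X)\to\alpha_nG(x_i+X,x_i)$.
\item[(iv)] $\delta_i^{-m/2}\eps^{-1}r^{n-1}V_i(rX)\to2m\alpha_nt_iX_n|X-y_k|^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rescaled domains converge smoothly to $\R^n$ or to a half-space, and the rescaled coefficients tend to $a(\zeta)$ in $C^1_{\rm loc}$. By $V_i\le Cw_i$ and elliptic estimates, a subsequence converges to a function $v$, in $C^1$ up to the boundary away from the pole, and in $L^1$ near the pole.

In (i), $-\Delta v=U^{p-1}$. In (ii) and (iii), $-\Delta v$ is $\gamma$ times the Dirac mass at $0$. In these three cases $v$ vanishes at infinity and on the boundary, if there is one. This determines $v$.

In (iv), $v$ is harmonic in $\R^n_+$, vanishes on $\partial\R^n_+\setminus\{y_k\}$, and $|v|\le C|X-y_k|^{1-n}$. Odd reflection and expansion in spherical harmonics give $v=KX_n|X-y_k|^{-n}$ for a constant $K$. Let $\eta$ be a cut-off function, radial about $y_k$ and equal to $1$ near $y_k$. Put $\psi(x):=\eta(x/r)(x_n-\varphi(x'))$. Since $\psi$ and $V_i$ vanish on $\partial\Omega$,
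\[
-\int_\Omega V_i\dv(a\nabla\psi)=\int_\Omega aU_i^{p-1}\psi=\delta_i^{m/2}\eps\,\bigl(a(\zeta)\gamma t_i+o(1)\bigr).
\]
Here we used $\psi(\xi_i)=\eps t_i$, $|\nabla\psi|\le C$ and $\int|X|U^{p-1}<\infty$. In the limit,
\[
\gamma t_i=-\int_{\R^n_+}v\,\Delta(\eta X_n)=\tfrac12|\mathbb S^{n-1}|K,
\]
so $K=2m\alpha_nt_i$.
\end{proof}

\section{The auxiliary problem}\label{appB}

\begin{proof}[Proof of Proposition \ref{pred}]
On $C(\overline\Omega)\times\R^{(n+1)\#I}$, with the norm $\|u\|_*+|c|$, problem \eqref{aux} reads $\cF(u,c)=0$, where
\[
\cF(u,c):=\Bigl(u-\cG\bigl(f_\eps(u)+R/a\bigr),\ \Bigl(\int_\Omega Z_i^\alpha u-\sigma_i\int_{\R^n}Z^\alpha U\Bigr)_{i,\alpha}\Bigr).
\]
Note that $|Z_i^\alpha|\le Cw^{p-1}$ and $\int Z_i^\alpha u=\int Z^\alpha[u]_i$. Since $\eps^C\le w\le\eps^{-C}$, we have $w^\eps\to1$ uniformly. Hence, uniformly in $\Omega$ and for bounded $s$,
\begin{equation}\label{feps}
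f_\eps(sw)=w^{p-1}\bigl(f_0(s)+o(1)\bigr),\qquad f_\eps'(sw)=w^{p-2}\bigl(f_0'(s)+o(1)\bigr).
\end{equation}

By \eqref{frames} and Lemmas \ref{A1} and \ref{A2}, $|V|\le Cw$ and $[V]_i\to\sigma_iU$ locally uniformly in $\R^n_i$. Lemma \ref{A1}, applied to $f_\eps(V)-\sum\sigma_iU_i^{p-1}$, shows that $\cF(V,0)\to0$. The same lemma, \eqref{feps} and the continuity of $f_0'$ show that
\begin{equation}\label{equi}
\|\cF'(V+\phi,c)-\cF'(V,0)\|\to0\qquad\text{as }\eps+\|\phi\|_*\to0 .
\end{equation}

We claim that $\cF'(V,0)$ has a uniformly bounded inverse. It is a compact perturbation of the identity, so we only need to exclude sequences with $\|\phi\|_*+|c|=1$ and $\cF'(V,0)(\phi,c)\to0$. For such a sequence let $g:=f_\eps'(V)\phi+R/a$. Then $|g|\le Cw^{p-1}$ and $\|\phi-\cG g\|_*\to0$. By elliptic estimates, along a subsequence $c\to\bar c$, and $[\cG g]_i$ and $[\phi]_i$ converge locally uniformly in $\R^n_i$ to a function $\phi_i$ with
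\[
-\Delta\phi_i=f_0'(U)\phi_i+\frac1{a(\zeta)}\sum_\alpha\bar c_i^\alpha Z^\alpha,\qquad|\phi_i|\le U,\qquad\int Z^\alpha\phi_i=0 .
\]
As $\phi_i$ is bounded, the equation holds in all of $\R^n$. Its right-hand side is $O(U^{p-1})$ and $\phi_i$ is its Newtonian potential, so $\phi_i\in D^{1,2}(\R^n)$. Testing with the $\psi^\alpha$ gives $\bar c=0$. Then $\phi_i$ is a combination of the $\psi^\alpha$, and the constraints force $\phi_i=0$. Lemma \ref{A1} now yields $\|\cG g\|_*\to0$. Thus $\|\phi\|_*+|c|\to0$, a contradiction.

By the claim and \eqref{equi}, the map $\mathrm{id}-\cF'(V,0)^{-1}\cF$ is a $\frac12$-contraction of a ball of fixed small radius about $(V,0)$. Its fixed point lies within $o(1)$ of the centre. The map $\cF$ is $C^1$ in $(u,c,\omega,y)$, so the implicit function theorem gives $C^1$ dependence on the parameters. By elliptic regularity this also holds with values in $W^{2,\mu}(\Omega)$ for every $\mu<\infty$.
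\end{proof}

\section{An estimate of the gradient of the energy}\label{appC}

Let $u$ be given by Proposition \ref{pred}. Let $I_i$ consist of $i$ and, in a tower, of all later bubbles of that tower. Put $M_i:=\#I_i$. Set $B_i:=B(\xi_i,\rho_i)$, where
\[
\rho_i:=\theta\eps\ \text{ for a base bubble},\qquad\rho_i:=\sqrt{\delta_{i-1}\delta_i}\ \text{ for an upper bubble}.
\]
The constant $\theta$ is so small that the balls $B(\xi_i,3\theta\eps)$ around the base bubbles are disjoint and lie in $\Omega$. The support of $Z_j^\alpha$ is contained in $B_i$ if $j\in I_i$, and is disjoint from $B_i$ otherwise. Let $\Omega_0:=\Omega\setminus\bigcup_iB_i$.

\subsection*{Estimates for $u$}
Let $\varrho(x):=\min_i(\delta_i+|x-\xi_i|)$. Then $|u|\le Cw$ and $|\dv(a\nabla u)|\le Cw^{p-1}\le Cw\varrho^{-2}$. On $B(x,\varrho(x)/2)$ both $w$ and $\varrho$ are comparable to their values at $x$. Rescaled interior and boundary estimates therefore give
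\begin{equation}\label{grad}
|\nabla u|\le Cw/\varrho .
\end{equation}
In $\Omega_0$ we have $\varrho\ge\eps/C$ and $w\le C\eps^{\frac{n+1}2}\varrho^{1-n}$. Hence, for every fixed small $\theta$,
\begin{equation}\label{tail}
\int_{\Omega_0}\bigl(|\nabla u|^2+|u|^{p-\eps}\bigr)=O(\eps).
\end{equation}
Since $u=V+o(1)w$, Lemmas \ref{A1} and \ref{A2} give
\begin{align}
[u]_i&\to\sigma_iU,\label{L0}\\
\eps^{m-\frac{n-1}2}u(\xi_i+\eps X)&\to\alpha_n\textstyle\sum_jq_jG(x_i+X,x_j)&&(i\text{ base}),\label{L1}\\
\delta_{i-1}^{m/2}u(\xi_i+\rho_iX)&\to\alpha_n\sigma_i\bigl(|X|^{-m}-(1+|z_i|^2)^{-m/2}\bigr)&&(i\text{ upper}),\label{L2}\\
\eps^{-\frac{n+1}2}r^{n-1}u(rX)&\to v_\infty:=2m\alpha_n\textstyle\sum_lD_lX_n|X-y_l|^{-n}.\label{L3}
\end{align}
In \eqref{L1} the sum is over the base bubbles of the block of $i$, and in \eqref{L3} it is over the blocks at $\zeta$. The limit \eqref{L0} holds in $\R^n_i$, and the others hold away from the poles. In each case the rescaled $w$ is locally bounded there, and the rescaled $w_j$ of the bubbles that do not appear tend to zero. By elliptic estimates the convergence is in $C^1_{\rm loc}$, and in \eqref{L3} it holds up to the boundary.

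By dominated convergence $V_j-U_j\to0$ in $L^p(\Omega)$, and so $u-\sum\sigma_jU_j\to0$ in $L^p(\Omega)$. The bubbles are asymptotically disjoint in $L^p$ by \eqref{frames}. Moreover $\int_{B_i}U_j^p$ tends to $S$ if $j\in I_i$ and to $0$ otherwise. With \eqref{feps} this gives the first limit in
\begin{equation}\label{mass}
\int_{B_i}|u|^{p-\eps}\to M_iS,\qquad\int_{B_i}|\nabla u|^2\to M_iS,\qquad\int_{B_i}E(u)\to\frac{M_iS}n .
\end{equation}
For the second, multiply \eqref{aux} by $u$ and integrate over $B_i$. The boundary term is $O(\eps)$ by \eqref{L1} or \eqref{L2}, and $\int_{B_i}Ru=O(|c|)$. The third limit follows from the first two.

\begin{proof}[Proof of Proposition \ref{pcrit}]
By \eqref{tail} and \eqref{mass}, $\int_\Omega|\nabla u|^2\to S\,\#I$. Also $\int_\Omega|\nabla\sum\sigma_jU_j|^2\to S\,\#I$ and $\int_\Omega\nabla u\cdot\nabla U_j=\int_\Omega uU_j^{p-1}\to\sigma_jS$. This proves the first assertion.

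Let a dot denote the derivative along a curve in $\Lambda$. The constraints in \eqref{aux} give $\int Z_i^\alpha\dot u=-\int\dot Z_i^\alpha u$. The derivative of $\tJ$ is $\int R\dot u$, and after an integration by parts it equals
\begin{equation}\label{var}
-\sum_{i,\alpha}c_i^\alpha\int_\Omega Z_i^\alpha\Bigl[\dot\xi_i\cdot\nabla u+\frac{\dot\delta_i}{\delta_i}\Bigl(\frac m2u+(x-\xi_i)\cdot\nabla u\Bigr)\Bigr].
\end{equation}
The map $(\omega,y)\mapsto(\delta_i,\xi_i)_{i\in I}$ is a local diffeomorphism. So at a critical point \eqref{var} vanishes for all $(\dot\delta_i,\dot\xi_i)$. By \eqref{L0} this means
\[
\sum_\alpha c_i^\alpha\Bigl(\int Z^\alpha\psi^{\alpha'}+o(1)\Bigr)=0\qquad\text{for all }i,\alpha'.
\]
Hence $c=0$.
\end{proof}

\subsection*{Pohozaev identities}
Let $T(v):=\nabla v\otimes\nabla v-\frac12|\nabla v|^2\,\mathrm{Id}$, so that $\dv T(v)=\Delta v\,\nabla v$. We write $\nn$ for the outer normal of a ball. By \eqref{var}, the derivatives of $\tJ$ under a common translation of the bubbles in $I_i$, and under their common dilation about $\xi_i$, are
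\[
\cP_i:=-\int_{B_i}R\,\nabla u,\qquad\cQ_i:=-\int_{B_i}R\Bigl(\frac m2u+(x-\xi_i)\cdot\nabla u\Bigr).
\]
In view of \eqref{base} and \eqref{upper},
\begin{equation}\label{chainrule}
d_i\partial_{d_i}\tJ=\cQ_i,\qquad\nabla_{x_i}\tJ=\eps(\mathrm{Id}+O(r))\cP_i,\qquad\nabla_{z_i}\tJ=\delta_{i-1}\cP_i .
\end{equation}
The second formula concerns the free components of $x_i$ for a base bubble, and the third concerns upper bubbles. We insert \eqref{aux} for $R$ and integrate by parts. With $T_\eps:=T(u)+\frac1{p-\eps}|u|^{p-\eps}\mathrm{Id}$, this gives
\begin{align}
\cP_i&=\int_{\partial B_i}aT_\eps\nn+\int_{B_i}E(u)\nabla a,\label{PP}\\
\cQ_i&=\int_{\partial B_i}a\Bigl(T_\eps\nn\cdot(x-\xi_i)+\frac m2u\,\partial_\nn u\Bigr)+\int_{B_i}E(u)(x-\xi_i)\cdot\nabla a\label{QQ}\\
&\qquad-\frac{n\eps}{p(p-\eps)}\int_{B_i}a|u|^{p-\eps}.\notag
\end{align}
By \eqref{mass}, the last term of \eqref{QQ} is $-ba(\zeta)c_0M_i\eps+o(\eps)$. The middle term is $o(\eps)$. For an upper bubble this holds because $\rho_i=o(\eps)$. For a base bubble it holds because \eqref{tail} is valid with arbitrarily small $\theta$.

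Let $h$ be harmonic near a closed ball $B$ centred at $0$. Then
\begin{align}
\int_{\partial B}T(v)\nn&=-bq\nabla h(0)&&\text{if }v=\alpha_n(q|X|^{-m}+h),\label{F1}\\
\int_{\partial B}\Bigl(T(v)\nn\cdot X+\frac m2v\partial_\nn v\Bigr)&=-\frac m2bq\,h(0)&&\text{if }v=\alpha_n(q|X|^{-m}+h),\label{F2}\\
\int_{\partial B}T(v)\nn&=-|\mathbb S^{n-1}|K\nabla\partial_nh(0)&&\text{if }v=KX_n|X|^{-n}+h.\label{F3}
\end{align}
Indeed, write $v=v_s+v_h$, the sum of its singular and harmonic parts. The integrals do not depend on the radius. The terms quadratic in $v_s$ vanish by homogeneity, and those quadratic in $v_h$ by the divergence theorem. The mixed terms equal the distribution $\Delta v_s$ applied to $\nabla v_h$, respectively to $\frac m2v_h+X\cdot\nabla v_h$.

\begin{proof}[Proof of Proposition \ref{pexp}]
\emph{Step 1: base bubbles.} The limit in \eqref{L1} is $\alpha_n(q_i|X|^{-m}+h_i)$, where
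\[
h_i(X):=-q_i|X+2t_ie_n|^{-m}+\sum_{j\ne i}q_jG(x_i+X,x_j).
\]
On $\partial B_i$ we have $|u|^{p-\eps}=O(\delta_i^n\eps^{-2n})$. This contributes $o(1)$ to $\cP_i$ and $o(\eps)$ to $\cQ_i$. By \eqref{PP}--\eqref{F2} and $\nabla a(\zeta)=\partial_\nu a(\zeta)e_n$,
\begin{align*}
\cP_i&=ba(\zeta)\bigl[M_i\beta e_n-q_i\nabla h_i(0)+o(1)\bigr],\\
\cQ_i&=ba(\zeta)\eps\bigl[-\tfrac m2q_ih_i(0)-c_0M_i+o(1)\bigr].
\end{align*}
Up to $o(1)$, the brackets are $\nabla_{x_i}\Psi_k$ and $d_i\partial_{d_i}\Psi_k$.

\emph{Step 2: upper bubbles.} Put $\delta:=\delta_{i-1}$ and $\tau:=\rho_i/\delta$. Then
\[
\delta_i=\tau^2\delta,\qquad\tau^m=\eps d_i^{m/2},\qquad\delta\le C\tau^{n-1}.
\]
On $\partial B_i$ we have $|u|^{p-\eps}=O(\delta^{-n})$. This contributes $O(\tau^n)$ to $\cQ_i$ and $O(\tau^{n-1})$ to $\delta\cP_i$, and both are $o(\eps)$. By \eqref{L2}, \eqref{QQ} and \eqref{F2},
\[
\cQ_i=ba(\zeta)\eps\Bigl[\frac m2\Bigl(\frac{d_i}{1+|z_i|^2}\Bigr)^{\frac m2}-c_0M_i+o(1)\Bigr]=ba(\zeta)\eps\bigl[d_i\partial_{d_i}\Psi_k+o(1)\bigr].
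\]

For $\cP_i$ the limit \eqref{L2} is not precise enough. Let $g:=-\Delta u$. In \eqref{PP} the volume term is $O(1)$, and replacing $a$ by $a(\xi_i)$ on $\partial B_i$ costs $O(\eps)$. Hence
\begin{equation}\label{force}
\delta\cP_i=\delta\,a(\xi_i)\int_{\partial B_i}T(u)\nn+o(\eps)=-\delta\,a(\xi_i)\int_{B_i}g\nabla u+o(\eps).
\end{equation}
We have $|g|\le C(w^{p-1}+|\nabla u|)$. By \eqref{mass},
\[
\int_{B_i}|\nabla u|\le C\rho_i^{n/2}=C\delta_i^{m/2}\delta_i\tau^{-n/2}=o(\delta_i^{m/2}).
\]
The bubbles outside $I_i$ are $O(\delta^{-m/2})$ on $B_i$, so $\int_{B_i}w^{p-1}\le C\delta_i^{m/2}$. Using also \eqref{L2}, we get
\begin{equation}\label{charge}
\int_{B_i}|g|\le C\delta_i^{m/2},\qquad\int_{B_i}g=-\int_{\partial B_i}\partial_\nn u=\delta_i^{m/2}(\sigma_i\gamma+o(1)).
\end{equation}
Write $u=\Gamma+h$, where $\Gamma$ is the Newtonian potential of $g1_{B_i}$. The gradient of the Newtonian kernel is odd, so $\int_{B_i}g\nabla\Gamma=0$.

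Let $\hat h(X):=\delta^{m/2}h(\xi_i+\delta X)$ for $|X|\le\frac14$. This function is harmonic for $|X|<\tau$. For $|X|\ge\tau$ we have $w\le C\delta^{-m/2}$ and $\varrho\ge\rho_i/C$, so \eqref{grad} gives $|\Delta\hat h|\le C(1+\delta/\tau)\le C$. By \eqref{charge}, the rescaled $\Gamma$ is $O(\tau^m|X|^{-m})$ for $|X|\ge2\tau$. So \eqref{L0} shows that $\hat h\to-\sigma_iU(z_i+\cdot)$ locally uniformly in $0<|X|\le\frac14$. Since $\Delta\hat h$ is bounded, the maximum principle bounds $\hat h$ on the whole ball, and the convergence holds in $C^1$ near $0$. Thus
\[
\nabla h=\delta^{-n/2}\bigl(-\sigma_i\nabla U(z_i)+o(1)\bigr)\qquad\text{uniformly on }B_i .
\]
From \eqref{force} and \eqref{charge} we conclude that
\[
\delta\cP_i=a(\zeta)\gamma\tau^m\nabla U(z_i)+o(\eps)=ba(\zeta)\eps\bigl[\nabla_{z_i}\Psi_k+o(1)\bigr].
\]
Together with \eqref{chainrule}, Steps 1 and 2 prove \eqref{inner}.

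\emph{Step 3: translation of a block.} Fix $1\le\alpha\le n-1$ and let $Y(x):=e_\alpha+\partial_\alpha\varphi(x')e_n$. This field is tangent to $\partial\Omega$. Let $\eta$ be a compactly supported cut-off function, radial about $y_k$, equal to $1$ near $y_k$ and to $0$ near the other $y_l$. For each base bubble $i$ of block $k$, choose a smooth $\chi_i$ supported in $B(\xi_i,2\theta\eps)$ with $\chi_i=1$ on $B_i$ and $|\nabla\chi_i|\le C/\eps$. Define
\[
\cY(x):=\eta(x/r)Y(x)+\sum_i\chi_i(x)\bigl(Y(\xi_i)-Y(x)\bigr).
\]
Then $\cY$ is tangent to $\partial\Omega$. It equals the constant $Y(\xi_i)$ on these $B_i$, and it vanishes on the balls of the other blocks. Moreover
\[
D\cY=r^{-1}Y\otimes(\nabla\eta)(x/r)+O(1).
\]
For $j\in I_i$ we have $\partial\xi_j/\partial y_{k,\alpha}=rY(\xi_i)$. Since $\cY\cdot\nabla u\in H^1_0(\Omega)$, \eqref{var} and an integration by parts give
\[
\frac1r\frac{\partial\tJ}{\partial y_{k,\alpha}}=-\int_\Omega R\,\cY\cdot\nabla u=\int_\Omega\Bigl(E(u)\dv(a\cY)-a\langle D\cY\,\nabla u,\nabla u\rangle\Bigr).
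\]

On the base balls of block $k$ we have $D\cY=0$ and
\[
\cY\cdot\nabla a=\partial_\alpha(a\circ\Theta)(ry_k)+O(\eps)=r(\mathcal Hy_k)_\alpha+o(r).
\]
By \eqref{mass}, these balls contribute $ba(\zeta)r\,\ell_k(Ay_k)_\alpha+o(r)$.

In $\Omega_0$, the terms without $\nabla\eta$ contribute $O(\eps)=o(r)$ by \eqref{tail}. On the support of $(\nabla\eta)(\cdot/r)$ we have $|u|^{p-\eps}=o(w^2r^{-2})$. By \eqref{L3}, the remaining terms contribute
\[
a(\zeta)\Bigl(\frac\eps r\Bigr)^{n+1}\Bigl[-\int_{\R^n_+}T(v_\infty)e_\alpha\cdot\nabla\eta+o(1)\Bigr].
\]
The integrand is even in $X_n$, and $T(v_\infty)$ is divergence free away from the poles. Let $B$ be a small ball about $y_k$. By \eqref{F3} with $K=2m\alpha_nD_k$,
\[
-\int_{\R^n_+}T(v_\infty)e_\alpha\cdot\nabla\eta=\frac12\int_{\partial B}T(v_\infty)\nn\cdot e_\alpha=-2mb\,\frac{\partial}{\partial y_{k,\alpha}}\sum_{l\ne k}\frac{D_kD_l}{|y_k-y_l|^n}.
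\]
Since $(\eps/r)^{n+1}=r$, this proves \eqref{outer}.
\end{proof}

\section{Critical points of the limit functions}\label{appD}

\begin{proof}[Proof of Proposition \ref{pPsi}]
$\Psi_k$ is even in the variables $z$, and its Hessian in these variables is negative definite at $z=0$. So it suffices to find a nondegenerate critical point of its restriction to $z=0$.

For a tower use the variables $\log t_1$, $\log(d_1/t_1)$ and $\log d_i$, $i\ge2$. The restriction is a sum of functions of one variable of the form $C_1e^{C_2s}-C_3s$ with positive constants. It therefore has a nondegenerate minimum. Clearly $D_k=q_1t_1$ has the sign of the block.

For a pair put $s_i:=\log t_i$, $\mu_i:=\frac m2\log\frac{d_i}{2t_i}$ and $s:=s_2-s_1>0$. Up to a constant the restriction is
\[
\sum_{i=1}^2\Bigl(\beta e^{s_i}-c_0s_i+\frac{e^{2\mu_i}}2-\frac{2c_0}m\mu_i\Bigr)+2^me^{\mu_1+\mu_2-\frac m2s}\bigl[(1-e^{-s})^{-m}-(1+e^{-s})^{-m}\bigr].
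\]
The first part is coercive and has a positive definite Hessian. By the binomial series, the second part is a sum of exponentials of linear functions with nonnegative coefficients. So it is convex and positive, and it blows up as $s\to0$ when the other variables are bounded. Hence there is a unique minimum point, and it is nondegenerate. The function is symmetric in $\mu_1,\mu_2$, so $\mu_1=\mu_2$ at this point. Thus $d_2/d_1=t_2/t_1>1$, and $D_k^*$ has the sign $\sigma_2=\sigma$.
\end{proof}

The notation in the next lemma is independent of the previous sections.

\begin{lemma}\label{chain}
Let $L\ge2$ and $n\ge3$. There is $x\in\R^L$ with $x_1<\dots<x_L$ such that the symmetric matrix $W$ defined by
\[
\langle Wy,y\rangle=\sum_{i<j}\frac{(-1)^{i+j+1}}{(x_j-x_i)^{n+2}}(y_j-y_i)^2
\]
satisfies $Wx=x$. The eigenvalues $0$ and $1$ of $W$ are simple, and all other eigenvalues are larger than $1$.
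\end{lemma}

\begin{proof}
Write $g_k:=x_{k+1}-x_k$ for $1\le k\le L-1$, and $g_0=g_L:=\infty$.

\emph{Step 1: existence.} On $\{x_1<\dots<x_L\}$ consider
\[
\frac12|x|^2+\frac1n\sum_{i<j}(-1)^{i+j+1}(x_j-x_i)^{-n}.
\]
For fixed $i$ the sum over $j$ is alternating with decreasing terms, so it is at least $g_i^{-n}-(g_i+g_{i+1})^{-n}$. By convexity $(g_i+g_{i+1})^{-n}\le2^{-n-1}(g_i^{-n}+g_{i+1}^{-n})$. Hence the double sum is at least $(1-2^{-n})\sum g_i^{-n}$, and a minimum point $x$ exists. Its Euler equation is $Wx=x$.

Since $W$ annihilates $\mathbf 1:=(1,\dots,1)$, we have $\sum x_i=0$. Summing the equations gives
\[
P_k:=-\sum_{i\le k}x_i=\sum_{i\le k<j}(-1)^{i+j+1}(x_j-x_i)^{-n-1}.
\]
We have $P_0=P_L=0$ and, for $1\le k\le L-1$,
\begin{equation}\label{conc}
2P_k-P_{k-1}-P_{k+1}=g_k>0 .
\end{equation}
Therefore $P_k>0$ and $P_{k\pm1}\le2P_k$ for these $k$.

\emph{Step 2: the gaps.} For $s>0$ and $1\le k\le l\le L-1$ let
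\[
\Sigma^s_{kl}:=\sum_{i\le k,\ j>l}(-1)^{(k-i)+(j-l-1)}(x_j-x_i)^{-s}.
\]
Inserting $t^{-s}=\Gamma(s)^{-1}\int_0^\infty\lambda^{s-1}e^{-\lambda t}d\lambda$, we find
\[
\Sigma^s_{kl}=\frac1{\Gamma(s)}\int_0^\infty\lambda^{s-1}e^{-\lambda(x_{l+1}-x_k)}A_-(\lambda)A_+(\lambda)\,d\lambda,
\]
where
\[
A_-=\sum_{i\le k}(-1)^{k-i}e^{-\lambda(x_k-x_i)},\qquad A_+=\sum_{j>l}(-1)^{j-l-1}e^{-\lambda(x_j-x_{l+1})}.
\]
These alternating sums satisfy $1-e^{-\lambda g_{k-1}}\le A_-\le1$ and $1-e^{-\lambda g_{l+1}}\le A_+\le1$. Thus
\begin{gather}
0\le\Sigma^s_{kl}\le(x_{l+1}-x_k)^{-s},\label{S1}\\
\Sigma^s_{kk}\ge g_k^{-s}-(g_k+g_{k-1})^{-s}-(g_k+g_{k+1})^{-s}.\label{S2}
\end{gather}
As $P_k=\Sigma_{kk}^{n+1}$, the numbers $\theta_k:=P_kg_k^{n+1}$ lie in $(0,1]$.

Choose $k$ with $\theta_k$ minimal. From $P_{k\pm1}\le2P_k$ we get $g_{k\pm1}^{n+1}\ge\frac12g_k^{n+1}$. The arithmetic-geometric mean inequality gives $(g_k+g_{k\pm1})^{n+1}\ge2^{n+\frac12}g_k^{n+1}$. By \eqref{S2}, $\theta_k\ge1-2^{\frac12-n}>\frac45$.

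It follows that $g_{k\pm1}^{n+1}\ge\frac25g_k^{n+1}$ for \emph{every} $k$. Since $2^{n+1}\sqrt{2/5}>10$, we have shown that
\begin{equation}\label{gaps}
\tfrac45\le\theta_k\le1,\qquad(g_k+g_{k\pm1})^{-n-1}\le\tfrac1{10}g_k^{-n-1}\le\tfrac18P_k\qquad(1\le k\le L-1).
\end{equation}

\emph{Step 3: comparison with a tridiagonal matrix.} For $y\in\R^L$ put $u_k:=(y_{k+1}-y_k)/g_k$. Then
\[
\langle Wy,y\rangle=\sum_{k,l}S_{kl}g_kg_lu_ku_l,\qquad S_{kl}=S_{lk}:=(-1)^{k+l}\Sigma_{kl}^{n+2}\quad(k\le l),
\]
and $\sum_lS_{kl}g_l=P_k$. Since $S_{k,k+1}\le0$,
\begin{align*}
\langle Wy,y\rangle&=\sum_kP_kg_ku_k^2-\sum_{k<l}S_{kl}g_kg_l(u_k-u_l)^2\\
&\ge\sum_kg_ku_k^2\Bigl(P_k-2\sum_{|l-k|\ge2}|S_{kl}|g_l\Bigr).
\end{align*}
By \eqref{S1} and \eqref{gaps},
\[
\sum_{l\ge k+2}|S_{kl}|g_l\le\int_{g_k+g_{k+1}}^\infty t^{-n-2}dt\le\frac{P_k}{8(n+1)}\le\frac{P_k}{32}.
\]
The same bound holds for the sum over $l\le k-2$. Hence
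\begin{equation}\label{comp}
W\ge\tfrac78W_0,\qquad\text{where }\langle W_0y,y\rangle:=\sum_kP_kg_ku_k^2 .
\end{equation}

\emph{Step 4: the spectral gap of $W_0$.} We have $(W_0y)_k=P_{k-1}u_{k-1}-P_ku_k$. By \eqref{conc}, the bijection $y\mapsto u$ from $\mathbf 1^\perp$ to $\R^{L-1}$ transforms $W_0$ into $\mathrm{Id}+\mathcal L$, where
\[
(\mathcal Lu)_k=g_k^{-1}\bigl[P_{k+1}(u_k-u_{k+1})+P_{k-1}(u_k-u_{k-1})\bigr].
\]
This operator is self-adjoint for the norm $(\sum P_kg_ku_k^2)^{1/2}$, and its quadratic form is $\sum_{l=1}^{L-2}P_lP_{l+1}(u_{l+1}-u_l)^2$. Choose $h$ with $x_h\le0\le x_{h+1}$. We claim that
\begin{equation}\label{hardy}
\sum_kP_kg_ku_k^2\le\frac54\sum_{l=1}^{L-2}P_lP_{l+1}(u_{l+1}-u_l)^2\qquad\text{if }u_h=0 .
\end{equation}

The sequence $P_k$ is nondecreasing for $k\le h$, and $P_kg_k=\theta_k^{1/(n+1)}P_k^{n/(n+1)}$. So $P_kg_k\le\frac54P_lg_l$ for $k\le l\le h$, by \eqref{gaps}. For $k<h$ this gives
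\[
P_kg_k\sum_{l=k}^{h-1}\frac1{P_l}\le\frac54(x_h-x_k)\le-\frac54x_k=\frac54(P_k-P_{k-1}).
\]
Since $u_h=0$, the Cauchy--Schwarz inequality yields
\[
P_kg_ku_k^2\le\frac54(P_k-P_{k-1})\sum_{l=k}^{h-1}P_l(u_{l+1}-u_l)^2 .
\]
Summing over $k<h$, we get
\[
\sum_{k<h}P_kg_ku_k^2\le\frac54\sum_{l<h}P_l^2(u_{l+1}-u_l)^2\le\frac54\sum_{l<h}P_lP_{l+1}(u_{l+1}-u_l)^2 .
\]
The same argument, read from the right end of the chain, bounds the terms with $k>h$ by those with $l\ge h$. This proves \eqref{hardy}.

If $L\ge3$, then \eqref{hardy} and the min-max principle show that the second eigenvalue of $W_0$ on $\mathbf 1^\perp$ is at least $\frac95$. By \eqref{comp}, the second eigenvalue of $W$ on $\mathbf 1^\perp$ is at least $\frac78\cdot\frac95>1$. Since $x\in\mathbf 1^\perp$ has eigenvalue $1$, the lemma follows. If $L=2$, then $\mathbf 1$ and $x$ span $\R^2$ and there is nothing more to prove.
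\end{proof}

\begin{proof}[Proof of Proposition \ref{pPhi}]
By $(a1)$, $A$ is invertible. If $L=1$, then $y_1=0$ is a nondegenerate critical point of $\Phi$. Let $L\ge2$.

\emph{Case $(r1)$.} Here $D_k^*D_l^*>0$ for all $k,l$. Split $y=(y^-,y^+)$ according to the negative and positive eigenspaces of $A$. The function $y^-\mapsto\Phi(y^-,0)$ is defined on a nonempty open set, and it tends to $-\infty$ at infinity and at collisions. By Sard's theorem it has a nonempty compact superlevel set $K$ at a regular value.

Let $B$ be a small closed ball about $0$ in the variables $y^+$. On $\partial K\times B$, the $y^-$-component of $\nabla\Phi$ points strictly into $K$. For $y^+\ne0$,
\[
\langle\nabla_{y^+}\Phi,y^+\rangle=\sum_k\ell_k\langle Ay_k^+,y_k^+\rangle+2mn\sum_{k<l}D_k^*D_l^*\frac{|y_k^+-y_l^+|^2}{|y_k-y_l|^{n+2}}>0 .
\]
So $\cN_\zeta:=K\times B$ is an isolating block with exit set $K\times\partial B$. Its index is $H_*(K)\otimes H_*(B,\partial B)\ne0$. If $A$ is negative definite, $B$ is a point and $\partial B=\emptyset$.

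\emph{Case $(r2)$.} All $\ell_k$ are equal, and $D_k^*=(-1)^{k+1}D_1^*$. After rescaling $y$ and multiplying by a positive constant,
\[
\Phi=\frac12\sum_k\langle\widetilde Ay_k,y_k\rangle+\frac1n\sum_{k<l}\frac{(-1)^{k+l+1}}{|y_k-y_l|^n},
\]
where $\widetilde A$ has nonzero eigenvalues $1=\lambda_1\ge\dots\ge\lambda_{n-1}$. Let $x$ and $W$ be as in Lemma \ref{chain}. Since $Wx=x$, the sphere
\[
\mathcal Z:=\{(x_1e,\dots,x_Le):\widetilde Ae=e,\ |e|=1\}
\]
consists of critical points. Complete $e=e_1$ to an orthonormal eigenbasis of $\widetilde A$. The Hessian of $\Phi$ at $(x_1e,\dots,x_Le)$ is block diagonal. Its blocks are
\[
\mathrm{Id}+(n+1)W\ \text{ in the direction }e_1,\qquad\lambda_\alpha\mathrm{Id}-W\ \text{ in the direction }e_\alpha,\ \alpha\ge2 .
\]
By Lemma \ref{chain} the first block is positive definite. The others are invertible unless $\lambda_\alpha=1$, and then the kernel is $\R x$. Thus the kernel of the Hessian is exactly the tangent space of $\mathcal Z$. So $\mathcal Z$ is a nondegenerate compact critical manifold, and a small closed tubular neighbourhood $\cN_\zeta$ of it has nonzero index.
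\end{proof}

\end{document}
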